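\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rKh}{\overline{Kh}{}'}

\title[Sliding marks in twisted odd Khovanov homology]
{Sliding marks in totally twisted odd Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Manion's theorem that a mark can be slid
  under a crossing without changing the totally twisted odd Khovanov
  complex. The sliding homotopy is obtained by dividing by the saddle
  map, and a commutator identity reduces its verification to a single
  kind of face. It follows that the reduced twisted complex of a knot
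  computes reduced odd Khovanov homology once the determinant is
  inverted. We show that this inversion cannot be omitted, and give
  other weights for which the spanning-tree complex retains all
  torsion.
\end{abstract}

\maketitle

\section{Introduction}

Roberts~\cite{Roberts} deformed the characteristic-2 Khovanov complex
so as to obtain a complex generated by spanning trees, and
Jaeger~\cite{Jaeger} proved that for knots the deformation leaves the
reduced homology unchanged. Manion~\cite{Manion} carried the
construction over to the odd Khovanov complex of Ozsv\'ath, Rasmussen
and Szab\'o~\cite{Odd}, with integer coefficients. His main theorem
\cite[Theorem~3.1]{Manion} says that sliding a weighted mark under a
crossing preserves the twisted complex up to isomorphism. The
difficulty lies in the signs. His proof prescribes signs for the
reversed saddle maps and checks them against eight matrix diagrams,
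the possible positions of the other marks, and a table of sixteen
pairs of configurations. Sliding relations have since been obtained by
Migdail and Wehrli~\cite{MW}, using dotted chronological cobordisms,
and by Ebert and Schelstraete~\cite{ES}, using super foams and a
comparison with the original complex.

We prove Manion's theorem directly from the definition of the complex.
A saddle map is either injective or surjective, so one can divide by
it. This defines the sliding homotopy with no signs to choose. It also
forces the homotopy to commute with the rest of the differential,
except possibly on one kind of face, and there the required identity
is the sign convention itself.

Two assertions that accompany the theorem in \cite{Manion} are false
as stated. The first is that marks also slide freely \emph{over}
crossings; its failure was observed in \cite{ES,MW}. The second,
deduced from the first, is that the reduced twisted complex of a knot
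$K$ computes reduced odd Khovanov homology over $\Z[x_i]$. We give
counterexamples to both (Examples~\ref{unlink} and~\ref{pretzel}). We
prove the second with $\det K$ inverted (Corollary~\ref{knots}), and
for all links without inverting any integer if the weights are chosen
differently (Proposition~\ref{trees}).

\subsection{Attribution.}
The form $1+wH$ of the isomorphism is Jaeger's, and our $H$ is, up to
sign, the reversed saddle used by Jaeger and Manion. What we add is
the way $H$ is defined and the commutator argument for it. The count
of joins in Section~\ref{construction} is part of Putyra's
chronological degree~\cite{Putyra}, and the ``turn right'' rule is the
ladybug matching of Lipshitz and Sarkar~\cite{LS}. The connection with
Fox colorings, and the idea of looking at the pretzel knot
$P(3,3,-3)$, are due to Migdail and Wehrli~\cite{MW}; see also
\cite{ES}. The cancellation in Section~\ref{spanningtrees} follows
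\cite{Roberts,Jaeger,Manion}.

\section{The construction}\label{construction}

Let $D$ be a link diagram and $R$ a commutative ring. Place finitely
many marks $m_i$ on the edges of $D$, with weights $w_i\in R$. The
setting of \cite{Manion} is $R=\Z[x_i]$ and $w_i=x_i$.

For a complete resolution $\rho$, let $|\rho|$ be its number of
$1$-smoothings, $k(\rho)$ its number of circles, and $V_\rho$ the
exterior algebra over $R$ on those circles. If $r$ is a point of $D$
away from the crossings, we also write $r\in V_\rho$ for the circle
through it. The odd Khovanov complex \cite{Odd} is
$C=\bigoplus_\rho V_\rho$, with differential $d_{odd}=\sum_c d_c$.
Here $d_c$ is the sum of the maps along the \emph{$c$-edges} of the
cube, those which change the smoothing at the crossing $c$. We include
the signs of an edge assignment in these maps, so $d_cd_e=-d_ed_c$.

Let $p$ and $q$ be points on the under-strand at $c$, one on each side
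of the crossing. They lie on different arcs in both smoothings of $c$.
A $c$-edge $d_c\colon V_0\to V_1$ is of one of two kinds.
\begin{itemize}
\item \emph{Join.} Here $V_1=V_0/(p-q)$, and $d_c$ is the quotient map
  up to sign. It is surjective, with kernel $(p-q)V_0$.
\item \emph{Split.} Here $V_0=V_1/(p-q)$, and $d_c$ is induced by left
  multiplication by $\pm(p-q)$ on $V_1$. It is injective, with image
  $(p-q)V_1$.
\end{itemize}

An edge assignment also satisfies a condition that does not follow
from $d_{odd}^2=0$. Consider a face of the cube spanned by crossings
$c$ and $e$, and label its vertices $00,10,01,11$, the first digit
referring to $c$. The face is a \emph{ladybug} if both edges leaving
$00$ are splits and both edges entering $11$ are joins. Then $p$ and
$q$ lie on one circle at $00$ and on different circles at $10$ and at
$01$, so there are signs $\alpha,\beta,\gamma,\delta$ with
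\begin{equation}\label{signs}
  \begin{aligned}
    d_c(1_{00})&=\alpha(p-q), &\qquad d_e(1_{10})&=\beta\,1_{11},\\
    d_e(1_{00})&=\gamma(p-q), & d_c(1_{01})&=\delta\,1_{11}.
  \end{aligned}
\end{equation}
The condition is that $\kappa=\alpha\beta\gamma\delta$ takes the same
value on all ladybugs.

To match this with the wording of \cite{Odd}, note that the ends of
the two surgery arcs alternate along a circle of the resolution $00$
and cut it into four segments. Walking along either arc and turning
right, one lands on the segment of $p$ or on that of $q$. An arrow on
the arc selects one of these two, and this selection fixes the sign of
the uncorrected split map. The uncorrected maps therefore contribute
$+1$ to $\kappa$ if the two arrows select the same segment, and $-1$
otherwise. These two cases are the two special configurations of
\cite{Odd}, and an edge assignment is required to have an even number
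of minus signs around one and an odd number around the other. So the
two types of edge assignment are the two values of $\kappa$. The type
used in \cite{Manion}, type $X$, has $\kappa=-1$. We assume
$\kappa=-1$ throughout, and treat the other type in
Remark~\ref{othertype}.

We now twist the differential. Every directed path in the cube from
the all-zero resolution $\mathbf 0$ to $\rho$ contains
\[
  j(\rho)=\tfrac12\bigl(|\rho|+k(\mathbf 0)-k(\rho)\bigr)
\]
joins. For a point $r$ of $D$, define $\xi_r(v)=(-1)^{j(\rho)}\,rv$
for $v\in V_\rho$.

\begin{lemma}\label{dots}
  The operators $\xi_r$ square to zero, anticommute with one another,
  and anticommute with every $d_c$.
\end{lemma}

\begin{proof}
  The first two statements hold in any exterior algebra. Along a join,
  $d_c(rv)=r\,d_c(v)$ and $j$ increases by one. Along a split,
  $d_c(rv)=-r\,d_c(v)$ and $j$ is unchanged.
\end{proof}

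The \emph{twisted complex} is $C$ with the differential
\[
  \partial=d_{odd}+d_v,\qquad d_v=\sum_i w_i\,\xi_{m_i}.
\]
Lemma~\ref{dots} gives $\partial^2=0$. This is the complex of
\cite{Manion}, where the vertex signs are characterized, up to an
overall sign, by changing along joins and not along splits. The
overall sign can be absorbed into the weights. We grade $C$ by
$j(\rho)$ plus exterior degree, a normalization of the
$\delta$-grading in which $\partial$ has degree one.

Given a basepoint $*$, the \emph{reduced} twisted complex is
$C/\xi_*C$. When $d_v=0$ it is the reduced odd Khovanov complex, whose
homology over $\Z$ we denote by $\rKh$.

\section{Relation with odd Khovanov homology}\label{sliding}

Suppose that $D$ has a mark of weight $w$ at the point $p$ next to the
crossing $c$. Let $D'$ be obtained by sliding this mark under the
crossing to $q$.

\begin{theorem}[Manion]\label{main}
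  The twisted complexes of $D$ and $D'$ are isomorphic, and so are
  their reduced versions.
\end{theorem}

\begin{proof}
  Put $\eta=\xi_p-\xi_q$, so that $\eta^2=0$ and the two differentials
  satisfy $\partial=\partial'+w\eta$. Write $C=C_0\oplus C_1$
  according to the smoothing at $c$. We define an operator $H$ of
  degree zero which vanishes on $C_0$ and maps $V_1$ to $V_0$ for each
  $c$-edge $d_c\colon V_0\to V_1$.
  \begin{itemize}
  \item On a join, $d_c$ is onto and $\eta$ kills its kernel
    $\eta V_0$, so the equation $Hd_c=-\eta$ on $V_0$ defines $H$. On
    $V_1$, both $d_cH$ and $\eta$ vanish.
  \item On a split, $d_c$ is injective with image $\eta V_1$, so the
    equation $d_cH=\eta$ on $V_1$ defines $H$. On $V_0$, both $Hd_c$
    and $\eta$ vanish.
  \end{itemize}
  In both cases,
  \begin{equation}\label{homotopy}
    d_cH-Hd_c=\eta,\qquad H\eta=0,\qquad H^2=0.
  \end{equation}

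  We claim that $H$ commutes with $z$ whenever $z=\xi_r$, or $z=d_e$
  with $e\ne c$. Let $N=zH-Hz$. Since $z$ anticommutes with $d_c$ and
  with $\eta$, equation~\eqref{homotopy} gives
  \[
    d_cN+Nd_c=-(z\eta+\eta z)=0.
  \]
  The term $d_cN$ vanishes on $C_0$ and the term $Nd_c$ vanishes on
  $C_1$, so both are zero. Now $N$ maps the end of one $c$-edge to the
  start of a second. If the first edge is a join, this map is zero
  because $Nd_c=0$ and $d_c$ is surjective. If the second is a split,
  it is zero because $d_cN=0$ and $d_c$ is injective.

  For $z=\xi_r$ the two edges coincide, and so $N=0$. For $z=d_e$ they
  are the sides $00\to10$ and $01\to11$ of a face, and we are left
  with the case where the first is a split and the second a join. Both
  paths across a face contain the same number of joins, so this face
  is a ladybug. Let $s$ be the common value of $(-1)^j$ at $00$, $10$
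  and $01$. By \eqref{signs} and the definition of $H$,
  \[
    H(1_{10})=s\alpha\,1_{00},\qquad H(1_{11})=-s\delta\,(p-q).
  \]
  Hence
  \[
    N(1_{10})=s(\alpha\gamma+\beta\delta)(p-q),
  \]
  which is zero because $\alpha\beta\gamma\delta=-1$. As $H$ commutes
  with the $\xi_r$, the operator $N$ anticommutes with them. They
  generate $V_{10}$ from $1_{10}$, so $N$ vanishes on $V_{10}$. This
  proves the claim.

  The claim and \eqref{homotopy} give $\partial'H-H\partial'=\eta$,
  and therefore
  \[
    \partial'(1+wH)=(1+wH)(\partial'+w\eta)=(1+wH)\,\partial .
  \]
  Thus $1+wH$ is a chain isomorphism, with inverse $1-wH$. It commutes
  with $\xi_*$, so it descends to the reduced complexes.
\end{proof}

\begin{remark}\label{othertype}
  Let $p'$ and $q'$ be points on the over-strand, on either side of
  $c$. Then $p'$ shares an arc with $p$ in one smoothing and with $q$
  in the other, so using $p',q'$ in \eqref{signs} negates the product
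  of the four signs. When $\kappa=+1$, the same proof therefore slides
  marks over crossings.
\end{remark}

Each arc of either smoothing contains one of $p,q$ and one of $p',q'$.
Hence
\begin{equation}\label{fox}
  \xi_{p'}+\xi_{q'}=\xi_p+\xi_q .
\end{equation}
With Theorem~\ref{main}, this gives the correct rule for passing over
a crossing when $\kappa=-1$: a weight $w$ at $p'$ may be exchanged for
weights $-w$ at $q'$ and $2w$ at $p$.

Let $M$ be the abelian group generated by the edges of $D$, subject to
$*=0$ and to the relations $p=q$ and $p'+q'=p+q$ at every crossing.
This is the reduced Fox coloring group of the mirror diagram. For a
knot $K$ it is classical that $M$ is finite, of odd order $\det K$;
see \cite{Przytycki}.

\begin{corollary}\label{knots}
  Up to isomorphism, the reduced twisted complex of $D$ depends on the
  marks only through $\sum_i m_i\otimes w_i\in M\otimes R$. If $D$
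  represents a knot $K$ and $\det K$ is invertible in $R$, it is
  isomorphic to the reduced odd Khovanov complex with coefficients in
  $R$. In particular, for $R=\Z[1/\det K][x_i]$ its homology is
  $\rKh(K)\otimes R$.
\end{corollary}

\begin{proof}
  Adding a multiple of $*$, or of $p'+q'-p-q$, does not change the
  reduced differential, by \eqref{fox}. To add $w(p-q)$, create marks
  of weights $w$ and $-w$ at $q$ and slide the first to $p$. If
  $\det K$ is invertible, then $M\otimes R=0$. The last statement
  holds because that ring is flat over $\Z$.
\end{proof}

In characteristic $2$ the determinant of a knot is always invertible,
and we recover Jaeger's result.

\begin{example}\label{unlink}
  Marks do not slide freely over crossings. Take the two-crossing
  diagram of the unlink in which one circle passes twice under the
  other. Put the basepoint on the lower circle, and put total weights
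  $y_1,y_2$ on the two edges of the upper circle. The cube is a single
  ladybug, and we may assume $q=*$. Let $u$ and $u'$ be the circles
  through $p$ at $10$ and $01$; each contains one edge of the upper
  circle. With the edges numbered suitably, the reduced complex is
  \[
    1_{00}\mapsto\alpha u+\gamma u',\qquad
    1_{10}\mapsto y_1u+\beta\,1_{11},\qquad
    1_{01}\mapsto y_2u'+\delta\,1_{11}.
  \]
  The cokernel of this map is $R/(y_1+\kappa y_2)=R/(y_1-y_2)$. Take
  $R=\Z[x_1,x_2]$. Two marks on the same edge give homology
  $R/(x_1+x_2)$, while after one of them slides over a crossing the
  homology is $R/(x_1-x_2)$. These $R$-modules are not isomorphic.
\end{example}

\section{Spanning trees}\label{spanningtrees}

Let $D$ be connected, and call the sum of the weights on a circle the
weight of that circle. Suppose that in every resolution, each circle
missing the basepoint has invertible weight. If $\rho$ is
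disconnected, then $d_v$ acts on $V_\rho/(*)$ as multiplication by a
linear element with a unit coefficient, so it has a contracting
homotopy $h$. Cancelling these summands gives a homotopy equivalent
complex, the \emph{spanning-tree complex}. It is freely generated by
the connected resolutions, which correspond to the spanning trees of a
Tait graph, and its differential is a signed sum of the zigzags
$d_{odd}(h\,d_{odd})^m$.

A connected resolution $T$ has degree $|T|/2$ plus a constant, so only
$m=1$ contributes. The differential can thus connect $T$ to $\tilde T$
only when they are the vertices $00$ and $11$ of a face, necessarily a
ladybug. Let $u,u'$ be the circles missing the basepoint at $10$ and
$01$, and let $W,W'$ be their weights. In the reduced complex
$p-q=\epsilon u$ at $10$ and $p-q=\epsilon'u'$ at $01$, for signs
$\epsilon,\epsilon'$. By \eqref{signs}, the coefficient from $T$ to
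$\tilde T$ is
\begin{equation}\label{coefficient}
  \pm\Bigl(\frac{\epsilon\alpha\beta}{W}
          +\frac{\epsilon'\gamma\delta}{W'}\Bigr)
  =\pm\Bigl(\frac1W-\frac{\epsilon\epsilon'}{W'}\Bigr).
\end{equation}
Here $\epsilon\epsilon'=1$ exactly when the basepoint lies on the
segment of $p$ or on that of $q$.

\begin{proposition}\label{trees}
  Let $D$ be a connected diagram of a link $L$. In each of the
  following cases the spanning-tree complex over $S$ has homology
  $\rKh(L)\otimes S$.
  \begin{enumerate}
  \item $L$ is a knot, every edge is marked, $w_i=x_i$, and $S$ is
    obtained from $\Z[x_i]$ by inverting $\det L$ and the weights of
    the circles missing the basepoint.
  \item $L$ is arbitrary, each crossing $c$ has marks of weights $t_c$
    at $p$ and $-t_c$ at $q$, and $S$ is obtained from $\Z[t_c]$ by
    inverting the weights of the circles missing the basepoint.
  \end{enumerate}
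  In the second case $S$ is faithfully flat over $\Z$, so no torsion
  is lost.
\end{proposition}

\begin{proof}
  In both cases the marks represent zero in $M\otimes S$ and $S$ is
  flat over $\Z$, so the first statement follows from
  Corollary~\ref{knots}. In case (2), the weight of a circle is a sum
  of terms $\pm t_c$, one for each crossing at which it meets another
  circle. As $D$ is connected, a circle missing the basepoint has such
  a crossing. Its weight is thus nonzero modulo every prime $\ell$,
  and $S/\ell S\ne0$.
\end{proof}

\begin{example}\label{pretzel}
  The determinant must be inverted in Corollary~\ref{knots} and in
  case (1) above. Let $K$ be the pretzel knot $P(3,3,-3)$, for which
  $\rKh(K)$ has $3$-torsion \cite{Shumakovitch,ES}. Put one mark on
  each edge of the standard diagram, and let $\Lambda$ be the
  localization of $\Z[x_i]$ at the prime ideal $(3)$. All circle
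  weights are units in $\Lambda$. We show that the reduced twisted
  homology over $\Lambda$ is free. By localization, the homology over
  $\Z[x_i]$ then cannot be $\rKh(K)\otimes\Z[x_i]$, and the same holds
  with the circle weights inverted.

  One Tait graph consists of three paths $P_1,P_2,P_3$ of length three
  from a vertex $v_0$ to a vertex $v_1$, where $P_3$ has the opposite
  sign to the other two. Put the basepoint on the boundary of the
  region $v_1$. A spanning tree omits one edge from each of two paths.
  The $9$ trees containing $P_3$ lie in one degree and the other $18$
  in an adjacent degree, so it suffices to find an invertible
  $9\times9$ submatrix of the differential.

  Take the submatrix between the trees containing $P_3$ and those
  containing $P_1$. An entry vanishes unless the two trees omit the
  same edge of $P_2$, so there are three diagonal blocks of size
  $3\times3$. Fix one block, and number the edges of each path from
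  $v_0$. By \eqref{coefficient}, the entry for the $i$th edge of $P_1$
  and the $l$th edge of $P_3$ is $\pm1/W_{il}\pm1/W'$. Here $W'$ comes
  from keeping both edges, and is independent of $i$ and $l$. The form
  $W_{il}$ comes from deleting both, so
  \[
    W_{il}=U+\sum_{m<i}A_m+\sum_{m<l}B_m .
  \]
  In this formula $A_1,A_2$ and $B_1,B_2$ are the total weights around
  the bigons of $P_1$ and $P_3$, and $U$ is the total weight around
  the remaining regions in the component of $v_0$. These five sums
  involve disjoint sets of variables, and $W'$ contains exactly one of
  the two variables of $A_1$. So, modulo $3$, the forms
  $W_{11},W_{22},W_{33}$ are independent, and their span contains
  neither $W'$ nor any other $W_{il}$. Multiplying row $i$ by $W_{ii}$
  and then setting $W_{11}=W_{22}=W_{33}=0$ leaves a diagonal matrix
  with diagonal entries $\pm1$. The determinant of the block is
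  therefore nonzero modulo $3$, and is a unit in $\Lambda$.
\end{example}

\end{document}
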